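\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pair}[2]{[\,#1\mid #2\,]}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Proof of a conjecture on graph eigenvalue multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E_s(n,\lambda)$ be the largest multiplicity of $\lambda$ as an adjacency eigenvalue of a graph on $n$ vertices. If $\lambda$ is a totally real algebraic integer of degree $d$, then $E_s(n,\lambda)\le n/d$. Bukh [\emph{Israel J. Math. 222 (2017) 165--200}] conjectured that this bound is always asymptotically attained. We prove the conjecture in the form
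\[
 E_s(n,\lambda)=\frac nd-O\!\left(\frac n{\log n}\right),
\]
and we show that the error term is best possible for infinitely many $\lambda$. We also show that the largest possible number of eigenvalues in $(-1,0)$ is $n-\Theta(n/\log n)$. This disproves two conjectures of Wocjan and Elphick, one of which is a Nordhaus--Gaddum bound for the negative inertia.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, undirected and simple. For a graph $G$, let $A(G)$ be its adjacency matrix, $\chi_G$ its characteristic polynomial and $\overline G$ its complement. Eigenvalues are always counted with multiplicity. The number of negative eigenvalues of $G$ is $n^-(G)$, and the number in the open interval $(-1,0)$ is $n_{(-1,0)}(G)$. The identity and all-ones matrices are $I$ and $J$, and the operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For a real symmetric matrix $M$, let $\chi_M$ be its characteristic polynomial and $m_M(\lambda)$ the multiplicity of $\lambda$ as a root of $\chi_M$. Following Bukh~\cite{Bukh}, put
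\[
 E_s(n,\lambda)=\max\{m_{A(G)}(\lambda): G\text{ is a graph of order }n\}.
\]

An algebraic integer is \emph{totally real} if all its conjugates are real. Every graph eigenvalue is such a number. Throughout, $\lambda$ is a totally real algebraic integer with minimal polynomial $p$ of degree $d$, and implied constants may depend on $\lambda$. A symmetric integer matrix $M$ of order $n$ is diagonalizable, and conjugate eigenvalues of $M$ have equal multiplicities. Therefore
\begin{equation}\label{e-mult}
 m_M(\lambda)=\frac{n-\rank p(M)}d ,
\end{equation}
and in particular $E_s(n,\lambda)\le n/d$.

Hoffman~\cite{Hoffman} asked whether every totally real algebraic integer is a graph eigenvalue. Estes~\cite{Estes} proved that it is. Another proof is due to Bass, Estes and Guralnick~\cite{BEG}, and Salez~\cite{Salez} showed that trees suffice. Taking disjoint copies of one graph, we see that $E_s(n,\lambda)$ grows linearly in $n$, so the question is to find the constant. For an integer $\lambda\ne0,-1$, Bell and Rowlinson~\cite{BellRowlinson} showed that $n-E_s(n,\lambda)$ is at least of order $\sqrt n$. For directed graphs, Bukh~\cite{Bukh} proved that every algebraic integer of degree $d$ occurs with multiplicity $n/d-O(\sqrt n)$. For undirected graphs he made the following conjecture.

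\begin{conj}[\cite{Bukh}]\label{c-bukh}
If $\lambda$ is a totally real algebraic integer of degree $d>1$, then
\[
 E_s(n,\lambda)\ge n/d-o(n).
\]
\end{conj}

Call $\lambda$ \emph{representable} if $p(M)=0$ for some symmetric integer matrix $M$. Bukh proved Conjecture~\ref{c-bukh} for representable $\lambda$, which covers $d\le4$ by a theorem of Estes and Guralnick~\cite{EstesGuralnick}. However, Dobrowolski~\cite{Dobrowolski} found numbers that are not representable. McKee~\cite{McKee} found examples of degree $6$, and McKee and Yatsyna~\cite{McKeeYatsyna} found many more. For general $\lambda$, the best bound known to us is $n/(9d)-o(n)$. It comes from Bukh's method and Kummer's theorem~\cite{Kummer} that $\lambda$ is an eigenvalue of a symmetric integer matrix of order at most $9d$.

One can also ask how much of the spectrum can lie in a fixed interval. Wocjan and Elphick~\cite{WocjanElphick} met this question in their study of Nordhaus--Gaddum bounds for the inertia. They proposed two inequalities and proved both for almost all graphs.

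\begin{conj}[\cite{WocjanElphick}, Conjectures 2 and 3]\label{c-we}
Every graph $G$ of order $n$ satisfies
\[
 n^-(G)+n^-(\overline G)\le\tfrac32(n-1)
 \qquad\text{and}\qquad
 n_{(-1,0)}(G)\le\tfrac12(n-1).
\]
\end{conj}

We prove Conjecture~\ref{c-bukh} for all $\lambda$. Theorem~\ref{t-main} gives
\[
 E_s(n,\lambda)\ge\frac nd-O\!\left(\frac n{\log n}\right).
\]
Theorem~\ref{t-sharp} shows that $n/\log n$ is the true order of the error for infinitely many $\lambda$, so the error $O(\sqrt n)$ of the directed case is not attainable in general. Both parts of Conjecture~\ref{c-we} turn out to be false. By Theorem~\ref{t-interval}, the maxima over graphs of order $n$ are
\[
 \max\bigl(n^-(G)+n^-(\overline G)\bigr)=2n-\Theta\!\left(\frac n{\log n}\right),
 \qquad
 \max n_{(-1,0)}(G)=n-\Theta\!\left(\frac n{\log n}\right).
\]

Our starting point is the counterexample of Chen and Li~\cite{ChenLi} to a conjecture on inertia. As noted in~\cite{EKPS}, their graphs had appeared earlier in~\cite{CFJK}. They join a clique to a Kneser graph through an incidence matrix $C$. The Kneser block equals $J+I-C^TC$, so it is the identity on the large space $\ker C$, and on the other invariant spaces the graph acts through small integer matrices. In Section~\ref{s-graphs} we use blocks of this form to make a graph act through any prescribed symmetric integer matrix on almost the whole space. Bukh's proof for representable $\lambda$ rests on the same principle, and for this step we only add control of the size of the entries. The main new steps are in Sections~\ref{s-matrices} and~\ref{s-error}. The first constructs arbitrarily large symmetric integer matrices $M$ for which $p(M)$ has bounded rank. The second recovers a sparse integer matrix from any graph whose multiplicity is very close to $n/d$.

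\section{The graphs \texorpdfstring{$G_q(M)$}{Gq(M)}}\label{s-graphs}

Let $q$ be a prime. For $0\le j\le q$, let $C_j$ be the $jq\times q^2$ incidence matrix between the lines of slopes $0,1,\ldots,j-1$ and the points of the plane $\mathbb F_q^2$. We read $C_0^TC_0$ as the zero matrix. Since two distinct points lie on only one line, $C_j^TC_j$ has diagonal entries $j$ and all other entries in $\{0,1\}$. Hence, for each integer $m$ with $|m|<q$,
\begin{equation}\label{e-block}
 B_m=
 \begin{cases}
 mI+C_{-m}^TC_{-m},& m\le0,\\
 J+mI-C_{m+1}^TC_{m+1},& m>0,
 \end{cases}
\end{equation}
is a symmetric $\{0,1\}$-matrix with zero diagonal.

Let $M$ be a symmetric integer matrix of order $t$, and let $h<q$ be an integer with $|M_{ij}|\le h$ for all $i,j$. Define $G_q(M)$ to be the graph of order $tq^2$ with
\[
 A(G_q(M))=\bigl(B_{M_{ij}}\bigr)_{i,j=1}^t .
\]

\begin{prop}\label{p-graph}
The characteristic polynomial of $G_q(M)$ is divisible by $\chi_M^{\,q(q-h-1)}$.
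\end{prop}

\begin{proof}
The space $W=\ker C_{h+1}$ has dimension at least $q^2-(h+1)q$. Let $\mb w\in W$. Then $C_j\mb w=\mb0$ for $j\le h+1$. Also $J\mb w=\mb0$, because the lines of slope $0$ partition the plane. By (\ref{e-block}), $B_m\mb w=m\mb w$ whenever $|m|\le h$. Thus
\[
 A(G_q(M))(\mb u\otimes\mb w)=(M\mb u)\otimes\mb w\qquad(\mb u\in\mathbb R^t).
\]
So $\mathbb R^t\otimes W$ is invariant, and the restriction to it has characteristic polynomial $\chi_M^{\dim W}$.
\end{proof}

\begin{cor}\label{c-all-n}
Let $n>2^8$. Let $M$ be a symmetric integer matrix of order $t\le n^{1/8}$ whose entries have absolute value at most $n^{1/8}$. Then there are a graph $G$ of order $n$ and an integer
\[
 m\ge\bigl(1-6n^{-1/8}\bigr)\frac nt
\]
such that $\chi_M^{\,m}$ divides $\chi_G$.
\end{cor}

\begin{proof}
Put $h=\lfloor n^{1/8}\rfloor$. By Bertrand's postulate there is a prime $q$ with $n^{1/4}\le q\le2n^{1/4}$. Take $\lfloor n/(tq^2)\rfloor$ disjoint copies of $G_q(M)$, and add isolated vertices to reach order $n$. By Proposition~\ref{p-graph}, we may take
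\[
 m=\left\lfloor\frac n{tq^2}\right\rfloor q(q-h-1)
 \ge\frac nt\left(1-\frac{tq^2}n\right)\left(1-\frac{h+1}q\right)
 \ge\frac nt\bigl(1-4n^{-3/8}\bigr)\bigl(1-2n^{-1/8}\bigr).\qedhere
\]
\end{proof}

\section{The matrices \texorpdfstring{$M_t$}{Mt}}\label{s-matrices}

The equation $p(M)=0$ need not have a symmetric solution over $\Z$. We solve it first over $\Q$, and then over a ring of rational functions in a variable $z$. Letting the second solution act on polynomials of bounded degree will give integer matrices.

We use one consequence of Lagrange's four-square theorem. For every integer $a\ge0$ there is a $4\times4$ integer matrix $\Gamma_a$ with
\begin{equation}\label{e-four}
 \Gamma_a^T\Gamma_a=\Gamma_a\Gamma_a^T=aI_4,
\end{equation}
namely the matrix of multiplication by a quaternion with integer coordinates whose squares sum to $a$. The existence of a rational solution goes back to Krakowski~\cite{Krakowski}; we include the short proof.

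\begin{prop}\label{p-rational}
There are a symmetric rational matrix $X$ and an invertible rational matrix $Q$, both of order $4d$, such that $p(X)=0$ and $T=Q^{-1}XQ$ has integer entries.
\end{prop}

\begin{proof}
Let $K=\Q(\lambda)$. The form $\Tr_{K/\Q}(xy)$ is positive definite because $K$ is totally real, and multiplication by $\lambda$ is self-adjoint for it. Choose an orthogonal basis $b_1,\ldots,b_d$ of $K$, scaled so that each $a_i=\Tr_{K/\Q}(b_i^2)$ is an integer. In the orthogonal sum $K^4$, the four copies of $b_i$ have Gram matrix $a_iI_4$. By (\ref{e-four}), the columns of $\Gamma_{a_i}^{-1}$ give an orthonormal basis of their span. Hence $K^4$ has an orthonormal basis over $\Q$. Let $X$ be the matrix of multiplication by $\lambda$ in this basis. The same map has an integer matrix $T$ in the basis formed by $1,\lambda,\ldots,\lambda^{d-1}$ in each copy of $K$.
\end{proof}

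For a matrix $H$ over $\Q(z)$, write $H^*(z)=H(1/z)^T$. A polynomial in $\Z[z]$ is \emph{primitive} if its coefficients have greatest common divisor $1$. For each prime $\ell$, let
\[
 R_\ell=\{g/f: f,g\in\Z[z],\ f\not\equiv0\pmod\ell\}.
\]
This is a local ring with maximal ideal $\ell R_\ell$ and residue field $\mathbb F_\ell(z)$. Thus a square matrix over $R_\ell$ is invertible over $R_\ell$ exactly when its determinant is nonzero modulo $\ell$. The elements $z$ and $1+z$ are units, and $R_\ell$ is preserved by $z\mapsto1/z$.

\begin{prop}\label{p-hermitian}
There are a square matrix $H$ over $\Q(z)$ and a primitive polynomial $f$ such that
\[
 H^*=H,\qquad p(H)=0,
\]
and $fH$ has entries in $\Z[z]$.
\end{prop}

\begin{proof}
Take $X,Q,T$ from Proposition~\ref{p-rational}, and write $Q^{-T}=(Q^{-1})^T$. After multiplying $Q$ by a large integer, we may assume that all its singular values exceed $1$. Put
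\[
 Y=(Q-I)^{-1},\qquad D=I+Y+Y^T=Y^T(Q^TQ-I)Y.
\]
Then $D$ is invertible. Fix a positive integer $N$ such that $NX$, $NQ$, $NQ^{-1}$, $NY$ and $ND^{-1}$ have integer entries. The same is then true of $ND$.

Let $\Gamma=\Gamma_{N^5-1}$, and define
\[
 \Phi=\frac1{1+z}\begin{pmatrix}I_4&\Gamma\\-z\Gamma^T&zI_4\end{pmatrix},
 \qquad\text{so that}\qquad
 \Phi^*=\frac1{1+z}\begin{pmatrix}zI_4&-\Gamma\\ z\Gamma^T&I_4\end{pmatrix}.
\]
These matrices have entries in every $R_\ell$. By (\ref{e-four}),
\[
 \Phi+\Phi^*=I_8,\qquad \Phi\Phi^*=\Phi^*\Phi=\eta I_8,
 \qquad\text{where }\ \eta=\frac{N^5z}{(1+z)^2}.
\]
It follows that $\Phi^2=\Phi-\eta I_8$ and $(\Phi^*)^2=\Phi^*-\eta I_8$. For rational matrices $B,C$ of order $4d$, set
\[
 \pair BC=B\otimes\Phi+C\otimes\Phi^*.
\]
Then $\pair BB=B\otimes I_8$ and $\pair BC^*=\pair{C^T}{B^T}$, and expanding the product gives
\begin{equation}\label{e-product}
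 \pair BC\pair{B'}{C'}=\pair{BB'}{CC'}-\eta\,(B-C)(B'-C')\otimes I_8 .
\end{equation}

Now consider
\[
 Z=\pair Y{-I-Y^T}=D\otimes\Phi-(I+Y^T)\otimes I_8,
\]
which satisfies $Z+Z^*=-I$. The matrix $(1+z)Z$ has entries in $\Z[1/N][z]$, and its value at $z=-1$ is
\[
 D\otimes\begin{pmatrix}I_4&\Gamma\\ \Gamma^T&-I_4\end{pmatrix}.
\]
The square of the second factor is $N^5I_8$, so this value is invertible over $\Z[1/N]$. Hence the polynomial $\det((1+z)Z)$ is nonzero modulo each prime $\ell\nmid N$, and
\begin{equation}\label{e-Zinv}
 Z\text{ is invertible over }R_\ell\text{ for every prime }\ell\nmid N.
\end{equation}
In particular $Z$ is invertible over $\Q(z)$, and we can form the Cayley-type transform $U=I+Z^{-1}$. It satisfies
\[
 U^*U=I+(Z^*)^{-1}(Z^*+Z+I)Z^{-1}=I.
\]
Put $\widehat X=X\otimes I_8$ and $H=U^*\widehat XU$. Then $H^*=H$. Since $H$ is similar to $\widehat X$, we also have $p(H)=0$.

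We claim that $H$ has entries in $R_\ell$ for every prime $\ell$. For $\ell\nmid N$ this follows from (\ref{e-Zinv}). Suppose that $\ell\mid N$, and call a matrix \emph{integral} if its entries lie in $R_\ell$. Let
\[
 Z'=\pair{Q-I}{Q^{-T}-I},\qquad U_0=I+Z'=\pair Q{Q^{-T}}.
\]
The matrices $NZ'$, $NU_0$ and $N\widehat X$ are integral. Since $I+Y^T=Q^TY^T$, we have $(-I-Y^T)(Q^{-T}-I)=I$. So (\ref{e-product}) gives
\[
 ZZ'=I-\eta\,D(Q-Q^{-T})\otimes I_8=I-N^3S
\]
with $S$ integral. This matrix is congruent to $I$ modulo $\ell$, so its inverse is integral and has the form $I+N^3S'$ with $S'$ integral. Consequently $Z^{-1}=Z'+N^3Z'S'$. In other words, $U=U_0+N^2U_1$, where $U_1=NZ'S'$ is integral. Therefore
\[
 H-U_0^*\widehat XU_0
 =U_1^*(N\widehat X)(NU_0)+(NU_0)^*(N\widehat X)U_1+N^3U_1^*(N\widehat X)U_1
\]
is integral. Since $X$ is symmetric, $Q^TXQ^{-T}=T^T$, and (\ref{e-product}) gives
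\[
 U_0^*\widehat XU_0=\pair{Q^{-1}X}{Q^TX}\pair Q{Q^{-T}}
 =\pair T{T^T}-\eta\,(Q^{-1}-Q^T)X(Q-Q^{-T})\otimes I_8 .
\]
Both terms on the right are integral. This proves the claim.

Finally, write a nonzero entry of $H$ as $(ag_1)/(bg_2)$, where $g_1,g_2$ are primitive and $a,b$ are coprime integers. Membership in $R_\ell$ forces $\ell\nmid b$, so $b=\pm1$. Let $f$ be the product of the denominators $g_2$ over all nonzero entries. It is primitive by Gauss's lemma.
\end{proof}

The next proof uses the fact that a symmetric map defined on a primitive sublattice extends to a symmetric integer matrix; compare the lattice embeddings in~\cite{BEG,Kummer}.

\begin{prop}\label{p-integer}
There is a constant $c=c(\lambda)\ge2$ with the following property. For every integer $t\ge c$ there is a symmetric integer matrix $M_t$, of order between $t$ and $ct$ and with entries of absolute value at most $c^t$, such that
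\[
 \rank p(M_t)\le c.
\]
\end{prop}

\begin{proof}
Take $H$ and $f$ from Proposition~\ref{p-hermitian}. Let $k$ be the order of $H$, let $F=fH$, and let $s$ be an upper bound for the degrees of $f$ and of the entries of $F$. Assume that $t>ds$.

Let $V_j$ be the space of vectors in $\Q[z]^k$ of degree less than $j$. We identify $V_j$ with $\Q^{kj}$ by taking coefficients. The standard inner product of $\mb u$ and $\mb v$ is then the constant term of $\mb u^*\mb v$. Let $P$ and $P'$ be the integer matrices of the maps $V_t\to V_{t+s}$ given by $\mb u\mapsto f\mb u$ and $\mb u\mapsto F\mb u$. From $H^*=H$ we get $f^*F=F^*f$, and so $(f\mb u)^*(F\mb v)=(F\mb u)^*(f\mb v)$. Taking constant terms gives
\begin{equation}\label{e-sym}
 P^TP'=P'^{\,T}P.
\end{equation}

We next find an integer matrix $L$ with $LP=I$ and entries of size $2^{O(t)}$. Since $f$ is primitive and $\mathbb F_\ell[z]$ is a domain, $P$ has full column rank modulo every prime $\ell$. By the Smith normal form, $L_0P=I$ for some integer matrix $L_0$. Choose a nonsingular $kt\times kt$ submatrix of $P$, and let $\Delta$ be the absolute value of its determinant. Its adjugate, with a suitable sign and padded with zero columns, is an integer matrix $L_1$ with $L_1P=\Delta I$. The columns of $P$ have bounded length. By Hadamard's inequality, $\Delta$ and the entries of $L_1$ therefore have size $2^{O(t)}$. Let $L_2\equiv L_0\pmod\Delta$ have entries in $[0,\Delta)$. Then $L_2P=I+\Delta S$ for an integer matrix $S$ with entries of size $O(1)$, and $L=L_2-SL_1$ has the required properties.

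Define
\[
 M_t=P'L+L^TP'^{\,T}-L^TP^TP'L.
\]
This is an integer matrix of order $k(t+s)$ with entries of size $2^{O(t)}$. By (\ref{e-sym}), it is symmetric and $M_tP=P'$. That is,
\begin{equation}\label{e-action}
 M_t(f\mb u)=F\mb u\qquad(\mb u\in V_t).
\end{equation}
Let $\mb v\in V_{t-(d-1)s}$. For $0\le j<d$, the vector $f^{d-1-j}F^j\mb v$ lies in $V_t$. So (\ref{e-action}) and induction give
\[
 M_t^{\,j}(f^d\mb v)=f^{d-j}F^j\mb v=f^dH^j\mb v\qquad(0\le j\le d).
\]
Hence $p(M_t)(f^d\mb v)=f^dp(H)\mb v=\mb0$. The vectors $f^d\mb v$ form a subspace of codimension $kds$ in $V_{t+s}$, and so $\rank p(M_t)\le kds$.
\end{proof}

\begin{thm}\label{t-main}
For every totally real algebraic integer $\lambda$ of degree $d$,
\[
 \frac nd-O\!\left(\frac n{\log n}\right)\le E_s(n,\lambda)\le\frac nd .
\]
In particular, Conjecture~\ref{c-bukh} is true.
\end{thm}

\begin{proof}
The upper bound follows from (\ref{e-mult}). For the lower bound, let $n$ be large, take $c$ from Proposition~\ref{p-integer}, and put $t=\lfloor\log n/(8\log c)\rfloor$. Let $\tau$ be the order of $M_t$, so that $t\le\tau\le ct$. By (\ref{e-mult}), $m_{M_t}(\lambda)\ge(\tau-c)/d$. Corollary~\ref{c-all-n} applies to $M_t$ and yields
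\[
 E_s(n,\lambda)\ge\bigl(1-6n^{-1/8}\bigr)\frac n\tau\cdot\frac{\tau-c}d
 =\frac nd-O\!\left(\frac n{\log n}\right).\qedhere
\]
\end{proof}

\begin{rem}
Bukh's motivation was the rank of matrices with few distinct entries. The symmetric matrices with zero diagonal and all other entries in $\{\lambda,\lambda+1\}$ are the matrices $A(G)-\lambda I+\lambda J$. Since $J$ has rank one, Theorem~\ref{t-main} shows that their least rank in order $n$ is $(1-1/d)n+O(n/\log n)$.
\end{rem}

\section{The error term \texorpdfstring{$n/\log n$}{n/log n}}\label{s-error}

We now pass in the opposite direction, from a graph to a sparse integer matrix. We need the bounded differences inequality~\cite{McDiarmid}. Let $\mb x$ be uniform on $\{0,1\}^n$, and let $\delta$ be a real function on $\{0,1\}^n$ that changes by at most $1$ when one coordinate is changed. Then
\begin{equation}\label{e-mcd}
 \mathbb P\bigl(\delta(\mb x)\le\mathbb E\delta-u\bigr)\le e^{-2u^2/n}\qquad(u\ge0).
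\end{equation}
Let $\rho$ be the largest absolute value of a root of $p$.

\begin{prop}\label{p-round}
Let $G$ be a graph of order $n\ge2$, and let $r=\rank p(A(G))$. There is a symmetric integer matrix $M$ of order $n$ such that $\sum_j|M_{ij}|\le4\rho^2$ for every $i$, and $p(M)$ has only $O(\sqrt{nr\log n})$ nonzero columns.
\end{prop}

\begin{proof}
Write $A=A(G)$. Let $\Pi$ be the orthogonal projection onto $\ker p(A)$, and put $B=A\Pi$. Since $\ker p(A)$ is a sum of eigenspaces of $A$, the matrix $B$ is symmetric, and
\begin{equation}\label{e-B}
 \|B\|\le\rho,\qquad p(B)=p(0)(I-\Pi).
\end{equation}
Round each entry of $B$ to the nearest integer, rounding ties up, and call the result $M$. Put $D=B-M$ and $\varepsilon_i=\sum_jD_{ij}^2$. Each row of $B$ has length at most $\rho$, and $|D_{ij}|\le\min\{\frac12,|B_{ij}|\}$. Hence $\varepsilon_i\le\rho^2$. If $M_{ij}\ne0$, then $|B_{ij}|\ge\frac12$, and so $|M_{ij}|\le2|B_{ij}|\le4B_{ij}^2$. This gives the bound on the row sums, and with it $\|M\|\le4\rho^2$.

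The main task is to bound $\|D\|_F$. For $\mb x\in\{0,1\}^n$, the coordinates of $p(A)\mb x$ are integers of size $O(n^d)$, and a fixed set of $r$ coordinates determines the rest. So $p(A)\mb x$ takes at most $e^\sigma$ values, where $\sigma=O(r\log n)$. Choose a set $\mathcal F\subseteq\{0,1\}^n$ of size at least $e^{-\sigma}2^n$ on which $p(A)\mb x$ is constant, and fix $\mb y_0\in\mathcal F$. For $\mb y\in\mathcal F$ we have $\mb y-\mb y_0\in\ker p(A)$, and therefore
\begin{equation}\label{e-fibre}
 B(\mb y-\mb y_0)=A(\mb y-\mb y_0)\in\Z^n .
\end{equation}
We estimate in two ways the mean of
\[
 \psi(\mb x)=\sum_{i=1}^n\Bigl(1-\cos\bigl(2\pi\,(B(\mb x-\mb y_0))_i\bigr)\Bigr).
\]

Let $\delta(\mb x)$ be the Hamming distance from $\mb x$ to $\mathcal F$. By (\ref{e-fibre}), we may replace $\mb y_0$ in $\psi(\mb x)$ by a point $\mb y\in\mathcal F$ nearest to $\mb x$. Thus
\[
 \psi(\mb x)\le2\pi^2\|B(\mb x-\mb y)\|^2\le2\pi^2\rho^2\delta(\mb x).
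\]
Taking $u=\mathbb E\delta$ in (\ref{e-mcd}) gives $e^{-\sigma}\le e^{-2(\mathbb E\delta)^2/n}$. Hence
\begin{equation}\label{e-psi-up}
 \mathbb E\psi\le2\pi^2\rho^2\sqrt{n\sigma/2}.
\end{equation}
On the other hand, the coordinates of $\mb x$ are independent, and $0\le\cos\pi u\le1-2u^2\le e^{-u^2}$ for $|u|\le\frac12$. Therefore
\[
 \Bigl|\mathbb E\,e^{2\pi\sqrt{-1}\,(B\mb x)_i}\Bigr|
 =\prod_j|\cos\pi B_{ij}|=\prod_j\cos\pi D_{ij}\le e^{-\varepsilon_i}.
\]
It follows that
\begin{equation}\label{e-psi-low}
 \mathbb E\psi\ge\sum_i\bigl(1-e^{-\varepsilon_i}\bigr)
 \ge\sum_i\frac{\varepsilon_i}{1+\varepsilon_i}\ge\frac{\|D\|_F^2}{1+\rho^2}.
\end{equation}
By (\ref{e-psi-up}) and (\ref{e-psi-low}), $\|D\|_F^2=O(\sqrt{nr\log n})$.

The norms $\|B\|$ and $\|M\|$ are bounded, and $B^j-M^j=\sum_{i=0}^{j-1}B^iDM^{j-1-i}$. So $\|p(B)-p(M)\|_F=O(\|D\|_F)$. By (\ref{e-B}), $\|p(B)\|_F^2=p(0)^2r$. Since $r\le n$, we conclude that $\|p(M)\|_F^2=O(\sqrt{nr\log n})$. Each nonzero column of the integer matrix $p(M)$ contributes at least $1$ to this quantity.
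\end{proof}

\begin{thm}\label{t-sharp}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the discriminant of $p$ satisfies $\disc(p)<d^d$;
\item[(b)] $\lambda$ is not representable, and its conjugates lie in an interval of length less than $4$.
\end{enumerate}
Then
\[
 E_s(n,\lambda)=\frac nd-\Theta\!\left(\frac n{\log n}\right).
\]
\end{thm}

\begin{proof}
Let $\varepsilon>0$ be small in terms of $\lambda$. By Theorem~\ref{t-main} and (\ref{e-mult}), it is enough to show that no graph $G$ of order $n\ge2$ has $\rank p(A(G))\le\varepsilon n/\log n$. Suppose that $G$ is such a graph, and take $M$ from Proposition~\ref{p-round}. Call an index $i$ \emph{good} if $p(M)\mb e_i=\mb0$, where $\mb e_i$ is the $i$-th unit coordinate vector. All but $O(\sqrt\varepsilon\,n)$ indices are good.

(a) We apply Dobrowolski's discriminant argument~\cite{Dobrowolski} at a single good index $i$. Let $\lambda_1,\ldots,\lambda_d$ be the roots of $p$. Write $\mb e_i=\sum_j\mb u_j$ with $M\mb u_j=\lambda_j\mb u_j$. The numbers $w_j=\|\mb u_j\|^2$ sum to $1$. Since $p$ is irreducible, the integer vectors $\mb e_i,M\mb e_i,\ldots,M^{d-1}\mb e_i$ are linearly independent. Their Gram determinant is thus a positive integer. By the Vandermonde formula and the AM--GM inequality,
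\[
 1\le\det\Bigl(\sum_jw_j\lambda_j^{a+b}\Bigr)_{a,b=0}^{d-1}
 =\disc(p)\prod_jw_j\le\frac{\disc(p)}{d^d},
\]
which contradicts (a).

(b) Let $[\alpha,\beta]$ contain the roots of $p$, where $\beta-\alpha<4$. Fix a positive integer $m$ with $4m>(\beta-\alpha)(m+1)$. Let $\Sigma$ be the graph in which distinct indices $i,j$ are adjacent when $M_{ij}\ne0$. Its degrees are at most $4\rho^2$. Hence, for small $\varepsilon$, there is an index $i_0$ such that all indices within distance $m$ of $i_0$ are good.

Suppose that some index is at distance exactly $m$ from $i_0$. A shortest path to it is an induced path on $m+1$ good indices. Choose a vector $\mb x$, with entries $\pm1$ on the path and $0$ elsewhere, such that $x_iM_{ij}x_j\ge1$ for every edge $ij$ of the path. Obtain $\mb x'$ from $\mb x$ by changing the sign at every second vertex of the path. Both vectors lie in $\ker p(M)$, so their Rayleigh quotients lie in $[\alpha,\beta]$. Then
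\[
 4m\le\mb x^TM\mb x-\mb x'^{\,T}M\mb x'\le(\beta-\alpha)(m+1),
\]
contrary to the choice of $m$. So the whole component of $i_0$ in $\Sigma$ consists of good indices. The corresponding principal submatrix $M'$ is a direct summand of $M$, and it satisfies $p(M')=0$. Thus $\lambda$ is representable, which contradicts (b).
\end{proof}

\begin{rem}
As Dobrowolski~\cite{Dobrowolski} observed, real cyclotomic integers give infinitely many examples of (a). Let $m\ge3$ and $\lambda=2\cos(2\pi/m)$, so that $d=\frac m2\prod_{\ell\mid m}(1-1/\ell)$, where $\ell$ runs over primes. The ring of integers of $\Q(\lambda)$ is $\Z[\lambda]$, and the $m$-th cyclotomic field has root discriminant $m\prod_{\ell\mid m}\ell^{-1/(\ell-1)}$; see~\cite[Chapter 2]{Washington}. The root discriminant of a subfield is no larger. Hence
\[
 \frac{\disc(p)^{1/d}}d\le2\prod_{\ell\mid m}\frac{\ell^{\,1-1/(\ell-1)}}{\ell-1}.
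\]
The right side is less than $0.93$ when $m$ is a power of $3\cdot5\cdot7\cdot11\cdot13$. McKee's examples~\cite{McKee} of degree $6$ satisfy (b).
\end{rem}

\begin{rem}
If $\lambda$ is representable, then Corollary~\ref{c-all-n}, applied to a fixed matrix, already gives an error of $O(n^{7/8})$. So, when the conjugates of $\lambda$ lie in an interval of length less than $4$, the error is $o(n/\log n)$ if and only if $\lambda$ is representable.
\end{rem}

\section{The interval \texorpdfstring{$(-1,0)$}{(-1,0)}}

To place eigenvalues in an interval, we can replace $M_t$ by an explicit Toeplitz matrix, a variant of those of Kac, Murdock and Szeg\H o~\cite{KMS}. For integers $a\ne0$, $b\ge2$ and $t\ge3$, let $S_t(a,b)$ be the matrix of order $t$ with zero diagonal and with $(i,j)$-entry $ab^{|i-j|-1}$ for $i\ne j$.

\begin{prop}\label{p-toeplitz}
At least $t-2$ eigenvalues $\mu$ of $S_t(a,b)$ satisfy
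\begin{equation}\label{e-disc}
 \left|\mu+\frac{2a}b\right|<\frac{2|a|}{b(b-1)}.
\end{equation}
In particular, $S_t(1,3)$ has at least $t-2$ eigenvalues in $(-1,-\frac13)$.
\end{prop}

\begin{proof}
Let $\mb u=(b^i)_{i=1}^t$ and $\mb v=(b^{-i})_{i=1}^t$, and put
\[
 Y=S_t(a,b)-\frac ab\bigl(\mb u\mb v^T+\mb v\mb u^T\bigr).
\]
Then $Y_{ii}=-2a/b$, and $Y_{ij}=-ab^{-|i-j|-1}$ for $i\ne j$. So $\sum_{j\ne i}|Y_{ij}|<2|a|/(b(b-1))$ for every $i$. By Gershgorin's theorem, all eigenvalues of $Y$ lie in the open interval defined by (\ref{e-disc}). The quadratic forms of $Y$ and $S_t(a,b)$ agree on the hyperplane $\mb u^\perp$. By the Courant--Fischer theorem, $S_t(a,b)$ has at most one eigenvalue on each side of this interval.
\end{proof}

\begin{thm}\label{t-interval}
For every fixed nonempty open interval, there are graphs of order $n$ with $n-O(n/\log n)$ eigenvalues in that interval. Moreover, with maxima taken over the graphs of order $n$,
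\[
 \max n_{(-1,0)}(G)=n-\Theta\!\left(\frac n{\log n}\right),
 \qquad
 \max\bigl(n^-(G)+n^-(\overline G)\bigr)=2n-\Theta\!\left(\frac n{\log n}\right).
\]
In particular, both inequalities in Conjecture~\ref{c-we} fail for every sufficiently large $n$.
\end{thm}

\begin{proof}
Choose a nonzero rational number $-2a/b$ in the given interval. After multiplying $a$ and $b$ by a large common factor, every solution of (\ref{e-disc}) lies in the interval. For large $n$, we can choose $t=\Theta(\log n)$ so that Corollary~\ref{c-all-n} applies to $S_t(a,b)$. By Proposition~\ref{p-toeplitz}, the resulting graph has at least
\[
 \bigl(1-6n^{-1/8}\bigr)\frac nt\,(t-2)=n-O\!\left(\frac n{\log n}\right)
\]
eigenvalues in the interval.

Conversely, let $G$ be any graph of order $n\ge2$, and put $A=A(G)$ and $m=n_{(-1,0)}(G)$. The product of the nonzero eigenvalues of $A^2+A$ is a nonzero integer, since up to sign it is a coefficient of the characteristic polynomial. An eigenvalue $\mu\in(-1,0)$ of $A$ has $0<|\mu^2+\mu|\le\frac14$, and every eigenvalue has $|\mu^2+\mu|\le n^2$. Hence $1\le4^{-m}n^{2(n-m)}$, which rearranges to
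\[
 m\le n-\frac n{1+\log_2n}.
\]
This proves the first formula.

For the second formula we argue as in~\cite{WocjanElphick}. Let $m'$ be the number of eigenvalues of $A$ greater than $-1$, so that $n^-(G)+m'=n+m$. We have $A(\overline G)=-(I+A)+J$, and $J$ is positive semidefinite of rank one. By interlacing, $m'-1\le n^-(\overline G)\le m'$. Thus
\begin{equation}\label{e-ng}
 n-1+m\le n^-(G)+n^-(\overline G)\le n+m,
\end{equation}
and the second formula follows from the first.
\end{proof}

\begin{rem}
For a concrete counterexample, take $G=G_{173}(S_5(1,3))$. Here $h=27$ and $n=5\cdot173^2=149645$. Propositions~\ref{p-graph} and~\ref{p-toeplitz} give
\[
 n_{(-1,0)}(G)\ge3\cdot173\cdot145=75255>74822=\tfrac12(n-1).
\]
By (\ref{e-ng}), this graph violates the other inequality of Conjecture~\ref{c-we} as well. We have not tried to minimize its order.
\end{rem}

\section{Conclusion}

To first order, algebraic conjugation is the only restriction on the multiplicity of a fixed graph eigenvalue. Every totally real algebraic integer of degree $d$ satisfies
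\[
 E_s(n,\lambda)=\frac nd-O\!\left(\frac n{\log n}\right),
\]
and no smaller error term is valid for all $\lambda$. The graphs $G_q(M)$ also place all but $O(n/\log n)$ eigenvalues in $(-1,0)$, which is optimal up to the constant. We do not know whether the error has order $n/\log n$ for every $\lambda$ that is not representable.

\end{document}
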